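\documentclass[preprint,prd,noshowpacs,nofootinbib]{revtex4}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsfonts}

\begin{document}

\title{Baryogenesis with a Planck-scale Cutoff from Accumulated Hawking-like Radiation in the FRW Space-time}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We derive from quantum field theory the asymmetry that the coupling $\partial_\mu{\cal R}\,J^\mu_{B-L}/M_*^2$ induces in the Hawking-like radiation of an inflating Friedmann-Robertson-Walker (FRW) universe. The charge is carried by one complex scalar, and $B-L$ is broken only by its coupling to curvature. On the de Sitter-to-radiation background of Modak and Singleton the yield is ultraviolet finite, and its leading term has a closed form. Every $e$-fold of inflation contributes equally and with the same sign. No emission rate or decoupling temperature is assumed. The observed baryon asymmetry is obtained with $M_*$ equal to the reduced Planck mass, within the CMB limits on tensor and isocurvature modes. With the same cutoff and background, thermal gravitational baryogenesis in the Standard Model plasma falls short by more than two orders of magnitude. The mechanism needs a very flat scalar direction and more than about $10^9$ $e$-folds. It predicts a baryon isocurvature fraction $\beta\approx55\,q^2r^{7/4}$, where $q$ is the charge of the scalar and $r$ is the tensor-to-scalar ratio. The later transfer of the charge to the plasma is estimated in an explicit example.
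\end{abstract}

\maketitle

\section{Introduction}

The excess of matter over antimatter is measured by the ratio of the net baryon density to the entropy density, whose observed value is \cite{planck6}
\begin{equation}
\label{eta}
\eta=\frac{n_B}{s}\approx8.7\times10^{-11}~.
\end{equation}
To generate it one needs violation of baryon number, of $C$ and of $CP$, together with an arrow of time \cite{sakharov}. In gravitational baryogenesis \cite{davoudiasl} the $C$ and $CP$ violation and the arrow of time enter through the interaction
\begin{equation}
\label{rj}
-\frac{1}{M_*^2}\int d^4x\sqrt{-g}\,(\partial_\mu{\cal R})J^\mu_{B-L}~.
\end{equation}
We use $\hbar=c=k_B=1$, signature $(+---)$ and ${\cal R}=6(\dot H+2H^2)$, and we have chosen the overall sign that favors baryons. If \eqref{rj} comes from quantum gravity, the natural value of $M_*$ is the reduced Planck mass, $M_P=2.435\times10^{18}$ GeV.

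Hook applied \eqref{rj} to the Hawking radiation of black holes \cite{hook}. Modak and Singleton \cite{ms} applied it to the Hawking-like radiation of the FRW horizon, at the temperature $H/2\pi$. They found $\eta\approx1/(100\pi M_*^2t_*^2)$, where $t_*$ is the time at which radiation domination starts. With $M_*=M_P$ they fitted the asymmetry by adjusting an integration constant $K_0$ so that $t_*\approx10^{-39}$ s.

That estimate has three gaps. First, the emission rate is postulated. The action contains no violation of $B-L$, and for a conserved current \eqref{rj} is a total derivative. Second, the entropy used is that of a gas at the horizon temperature. The radiation that drives the expansion is much hotter, and at $H=1/2t_*$ its entropy is about $2\times10^7$ times larger. Third, the expansion rate exceeds the present limit from tensor modes \cite{bk}.

Later work on particle creation cosmologies has mostly used a hot plasma. Lima and Singleton \cite{ls} included the effect of the creation pressure on ${\cal R}$ and assumed a decoupling temperature. All of their tabulated solutions have $M_*\le M_P/7$. Related treatments cover running vacuum models \cite{opn} and the production of other charges during reheating \cite{msx}. Mandel \cite{mandel} has recently found that several thermal histories cannot reach \eqref{eta} under the tensor limit. Xue \cite{xue} returned to pair creation at the horizon, using a charge-violating term quadratic in a complex scalar. There the yield is computed from a relaxation equation, and the current is coupled to $\partial_\mu\ln|{\cal R}|$, which is not Planck suppressed.

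Here we keep the operator \eqref{rj} with $M_*=M_P$ and compute the created charge directly. We add a complex scalar $\Phi=(\phi+i\sigma)/\sqrt2$ of $B-L$ charge $q$, with
\begin{equation}
\label{lag}
{\cal L}=\left|(\partial_\mu-i\partial_\mu\theta)\Phi\right|^2-\frac12\,\xi{\cal R}\sigma^2~,\qquad
\theta=\frac{q{\cal R}}{M_*^2}~,\qquad \xi>0~.
\end{equation}
The term linear in $\partial_\mu\theta$ is \eqref{rj}. Since $\sigma^2=|\Phi|^2-{\rm Re}\,\Phi^2$, the last term violates $B-L$, and it switches itself off in the radiation era. Our main case is $\xi=1/6$, in which $\phi$ is minimally coupled and $\sigma$ is conformally coupled. For this case we shall find
\begin{equation}
\label{main}
\eta=\frac{35\pi}{158\sqrt2}\left(\frac{90}{\pi^2g_*}\right)^{1/4}q^2
\left(\frac{H_I}{M_P}\right)^{3/2}\frac{\bar\phi^2}{M_*^2}~,\qquad
\langle\bar\phi^2\rangle\simeq N\,T_H^2~.
\end{equation}
In this formula $H_I$ is the inflationary Hubble rate, $T_H=H_I/2\pi$ is the Gibbons-Hawking temperature \cite{gh}, and $g_*$ counts the relativistic degrees of freedom. The field $\bar\phi$ is the Hawking-like radiation that has frozen outside the horizon during $N$ $e$-folds. Its growth with $N$ is what overcomes the Planck suppression.

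Several ingredients are known. Storing the charge in a scalar condensate is due to Affleck and Dine \cite{ad}, and fixing its phase by terms induced during inflation is due to Dine, Randall and Thomas \cite{drt}. Condensates built from de Sitter fluctuations were used in \cite{linde85,hook2,wu}, where the sign of the asymmetry is random. Charged scalars with non-minimal couplings were used in \cite{post,bettoni}. The closest mechanism is that of Garbrecht and Prokopec \cite{gp}. They obtained an asymmetry from amplified vacuum fluctuations, enhanced by long inflation, with $CP$ violation in the mass and kinetic terms. In \eqref{lag} the only $CP$ violation is the operator \eqref{rj}, so the phase is fixed by the curvature and is of order $10^{-9}$. The new results are the solution of this model and the finding that so small a phase is enough.

\section{The inflationary background and its Hawking-like radiation}

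The particle creation model of \cite{ms0,ms} has $\rho\propto1/(a^4+{\rm const})$. After a rescaling of $a$ its geometry is
\begin{equation}
\label{bg}
H^2=H_I^2\,x~,\qquad x=\frac{1}{1+a^4}~,\qquad
\dot x=-4H_Ix^{3/2}(1-x)~,\qquad {\cal R}=12H_I^2x^2~.
\end{equation}
This is de Sitter space for $a\ll1$ and a radiation era for $a\gg1$. The phase in \eqref{lag} is
\begin{equation}
\label{thetaI}
\theta=\theta_Ix^2~,\qquad \theta_I=\frac{12qH_I^2}{M_*^2}~.
\end{equation}
We take only the geometry from that model and, as in \cite{ls}, treat $H_I$ as a parameter. We assume that $\Phi$ is not in contact with a hot bath during the de Sitter stage. The running vacuum cosmology of \cite{lbs}, which has the same $H(a)$, is an example. The tensor amplitude fixes
\begin{equation}
\label{Hr}
\frac{H_I}{M_P}=\pi\sqrt{\frac{A_sr}{2}}=1.02\times10^{-4}\sqrt r~,
\end{equation}
where $A_s=2.1\times10^{-9}$. The limit $r<0.036$ \cite{bk} gives $H_I<1.93\times10^{-5}M_P$.

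Let $\tau$ be conformal time, let a prime denote $d/d\tau$, and define
\begin{equation}
v=a'=a^2H~,\qquad U=\frac{a''}{a}=\frac{a^2{\cal R}}{6}~.
\end{equation}
In the radiation era $v$ tends to a constant $v_\infty$, which equals $H_I$ for \eqref{bg}. We fix the origin of $\tau$ by requiring $a-v_\infty\tau\to0$ at late times. From $3M_P^2H^2=\pi^2g_*T^4/30$ and $s=4\rho/3T$, the final comoving entropy is
\begin{equation}
\label{S}
S=a^3s=4\left(\frac{\pi^2g_*}{90}\right)^{1/4}(M_Pv_\infty)^{3/2}~.
\end{equation}
For \eqref{bg} the late temperature is $T_I/a$, with $T_I=(90/\pi^2g_*)^{1/4}\sqrt{H_IM_P}$.

In \cite{ms} the early scale factor is $a\sim\exp(H_It-K_0/2)$, and a change of $K_0$ only translates the solution in time. The constant has a physical meaning if $t=0$ is the actual start of the de Sitter stage. It then counts the $e$-folds,
\begin{equation}
N\simeq K_0/2~.
\end{equation}
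We place all modes that start inside the horizon, $k>k_i=e^{-N}H_I$, in the Bunch-Davies vacuum. Longer modes act as initial values of $\phi$ and $\sigma$, which we set to zero. An initial $\sigma$ would decay, and an initial $\phi$ would simply add to $\bar\phi$.

Each mode of $\phi$ freezes outside the horizon with $|\phi_k|^2=H_I^2/2k^3$. The frozen radiation therefore has the well known variance \cite{growth}
\begin{equation}
\label{var}
\int_{k_i<k<H_I}\frac{d^3k}{(2\pi)^3}\,\frac{H_I^2}{2k^3}=N\,T_H^2~.
\end{equation}
Next we find how much charge this radiation acquires when inflation ends.

\section{Creation of $B-L$ charge}

Put $X_1=a\phi$ and $X_2=a\sigma$. After dropping a total derivative from \eqref{lag}, the conjugate momenta are $P_1=X_1'+\theta'X_2$ and $P_2=X_2'-\theta'X_1$. The Hamiltonian is exactly
\begin{align}
{\cal H}&={\cal H}_0+\theta'\hat Q~,\qquad \hat Q=\int d^3x\,(X_1P_2-X_2P_1)~,\label{ham}\\
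{\cal H}_0&=\frac12\int d^3x\left[P_1^2+P_2^2+(\nabla X_1)^2+(\nabla X_2)^2-UX_1^2-(1-6\xi)UX_2^2\right].\nonumber
\end{align}
The $B-L$ charge is $q\hat Q$, and
\begin{equation}
\label{Qdot}
\hat Q'=-6\xi U\int d^3x\,X_1X_2~.
\end{equation}
For $\xi=0$ no charge is created, whatever the state and the horizon temperature. For $\xi\ne0$ the charge becomes constant at late times, because $U\propto\tau^{-6}$. We write $Q$ for the final value of $\hat Q$ per unit comoving volume.

The mode functions of $X_1$ and $X_2$ under ${\cal H}_0$ obey
\begin{equation}
f_k''+(k^2-U)f_k=0~,\qquad g_k''+(k^2-U+6\xi U)g_k=0~,
\end{equation}
and both approach $e^{-ik\tau}/\sqrt{2k}$ in the far past. Their mixed Wronskian is therefore
\begin{equation}
\label{W}
W_k(\tau)=f_kg_k'-g_kf_k'=-6\xi\int_{-\infty}^\tau Uf_kg_k\,d\tilde\tau~.
\end{equation}
In the interaction picture, $\hat Q(\tau)$ acts on the vacuum by creating one quantum of each field, with opposite momenta and amplitude $W_k^*(\tau)$. Hence $\langle\hat Q(\tau)\hat Q(\tilde\tau)\rangle$ per unit volume is $\int d^3k\,W_k(\tau)W_k^*(\tilde\tau)/(2\pi)^3$. The first order change of the final charge is $i\int d\tau\,\theta'\langle[\hat Q(\tau),\hat Q(\infty)]\rangle$, which gives
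\begin{equation}
\label{kubo}
\langle Q\rangle=-2\int_{k>k_i}\frac{d^3k}{(2\pi)^3}\int d\tau\;\theta'(\tau)\,
{\rm Im}\left[W_k(\tau)W_k^*(\infty)\right].
\end{equation}
This replaces the black-body rate of \cite{ms}. The perturbation $\theta'$ is concentrated at the end of inflation and has $\int|\theta'|d\tau=|\theta_I|$, so extending the time integral to $-\infty$ makes an error exponentially small in $N$. The symmetry $\sigma\to-\sigma$, $\theta\to-\theta$ removes the even orders. The next term is thus of relative order $\theta_I^2$, which is about $10^{-18}$ in our application.

The integral \eqref{kubo} needs no renormalization. To see this, write $f_k=u_ke^{-ik\tau}/\sqrt{2k}$, so that
\begin{equation}
u_k(\tau)=1+\int_{-\infty}^\tau\frac{e^{2ik(\tau-\tilde\tau)}-1}{2ik}\,U(\tilde\tau)u_k(\tilde\tau)\,d\tilde\tau~.
\end{equation}
Since $U$ is integrable, Gronwall's inequality bounds $u_k$ and $u_k'$ uniformly for $k\ge H_I$. The same argument applies to $g_k$. As $U'$ is also integrable, one integration by parts in \eqref{W} gives $W_k=O(k^{-2})$, uniformly in $\tau$. The integrand of \eqref{kubo} is then $O(k^{-4})$. The modes with $k>H_I$ contribute a finite amount of order $\theta_IH_I^3$, independent of $N$.

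For the modes with $k<H_I$ we take $\xi=1/6$, so that $g_k=e^{-ik\tau}/\sqrt{2k}$ exactly, and we set $H_I=1$ for the moment. Up to a constant phase, $f_k=a\psi_k/\sqrt{2k^3}$, where $(a^2\psi_k')'=-k^2a^2\psi_k$. In the de Sitter region $\psi_k$ is $(1+ik\tau)e^{-ik\tau}$ with a shifted origin of $\tau$. Integrating its equation through the transition gives the standard freezing behavior: $\psi_k=1+O(k^2(1+\tau^2))$ for $k|\tau|\le1$, and $\psi_k=O(k|\tau|)$ otherwise. It follows that
\begin{equation}
\label{est}
\psi_ke^{-ik\tau}-(1-ik\tau)=
\begin{cases}O\!\left(k^2(1+\tau^2)\right), & k|\tau|\le1~,\\[2pt] O(k|\tau|)~, & k|\tau|>1~.\end{cases}
\end{equation}
For the background \eqref{bg} we have $a''=2a^3x^2=O((1+|\tau|)^{-3})$. The integral of $a''$ times the error \eqref{est} is therefore $O(k^2\ln k)$ as $k\to0$. Using $\int_{-\infty}^\tau a''d\tilde\tau=v$ and $\int_{-\infty}^\tau a''\tilde\tau\,d\tilde\tau=v\tau-a$ in \eqref{W}, we find
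\begin{equation}
W_k(\tau)=-\frac{1}{2k^2}\left[v+ik(a-v\tau)+O(k^2\ln k)\right],
\end{equation}
uniformly in $\tau$. Since $a-v\tau\to0$ at late times,
\begin{equation}
{\rm Im}\left[W_k(\tau)W_k^*(\infty)\right]=\frac{1}{4k^3}\left[v_\infty(a-v\tau)+O(k\ln k)\right].
\end{equation}
In \eqref{kubo} the first term gives $\int dk/k=N$, while the integral of the remainder converges at $k=0$. Restoring $H_I$, we obtain
\begin{equation}
\label{QN}
\langle Q\rangle=N\,T_H^2\,{\cal K}+O(\theta_IH_I^3)~,\qquad
{\cal K}=-v_\infty\int_{-\infty}^\infty\theta'\,(a-v\tau)\,d\tau~.
\end{equation}
The error is bounded independently of $N$. Thus the radiation from each $e$-fold contributes the same charge, $T_H^2{\cal K}$. The early contributions escape dilution because the frozen modes keep their amplitude and receive their charge only at the end of inflation.

\section{The yield in closed form}

Equation \eqref{QN} is an average over the whole inflated volume. In our observable region, all but the last 60 or so $e$-folds of \eqref{var} appear as a constant classical field $\bar\phi$. This field is Gaussian, with variance $NT_H^2$ up to a relative correction of order $60/N$. Because \eqref{lag} is quadratic in $\Phi$, the mean charge in our region is that of the homogeneous solution that starts from $\bar\phi$, plus the small contribution of the remaining modes. We now find this solution. It gives an independent derivation of ${\cal K}$ and extends it to every $\xi>0$.

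To first order in $\theta$ we have $\phi=\bar\phi$. With $y=\sigma/\bar\phi-\theta$, the equation for $\sigma$ and the comoving charge are
\begin{equation}
\label{yeq}
\frac{d}{dt}(a^3\dot y)+a^3\xi{\cal R}\,y=-a^3\xi{\cal R}\,\theta~,\qquad Q(t)=a^3\bar\phi^2\dot y~.
\end{equation}
Inflation drives $\sigma$ to zero, so $y\to-\theta_I$ in the past. Let $h$ be the solution of the homogeneous equation with $h\to1$ and $a^3\dot h\to0$ at late times. Then
\begin{equation}
\frac{d}{dt}\left[a^3(h\dot y-y\dot h)\right]=-a^3\xi{\cal R}\,\theta h~.
\end{equation}
In the past $h$ behaves as $a^{-3/2\pm\nu}$, where $\nu=\sqrt{9/4-12\xi}$. Since $|{\rm Re}\,\nu|<3/2$, the bracket vanishes there, and
\begin{equation}
\label{Qh}
Q=-\xi\bar\phi^2\int a^3{\cal R}\,\theta h\,dt=-\bar\phi^2\int\dot\theta\,a^3\dot h\,dt~.
\end{equation}
This holds for any history that begins in de Sitter space and ends in a radiation era with $\int^\infty|a''|\tau\,d\tau$ finite.

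For $\xi=1/6$ the homogeneous equation is $(ah)''=0$. Thus $h=v_\infty\tau/a$ and $a^3\dot h=v_\infty(a-v\tau)$. Equation \eqref{Qh} becomes $Q={\cal K}\bar\phi^2$, in agreement with \eqref{QN}.

The weight $a-v\tau$ is positive for $\tau\le0$. For $\tau>0$ it equals $\int_\tau^\infty a''\tilde\tau\,d\tilde\tau$, which is non-negative if ${\cal R}\ge0$. We conclude that {\it for $\xi=1/6$ and any such history in which ${\cal R}$ decreases monotonically to zero, the charge $qQ$ is positive, whatever the sign of $\bar\phi$.} The condensate therefore produces no antimatter domains.

For the background \eqref{bg} the integral \eqref{Qh} can be done for all $\xi$. In terms of $x$ the equation for $h$ is
\begin{equation}
x(1-x)h_{xx}+\left(\frac34-\frac52x\right)h_x+\frac{3\xi}{4(1-x)}\,h=0~.
\end{equation}
The required solution is the one analytic at $x=0$,
\begin{equation}
h=(1-x)^p\,{}_2F_1\!\left(p,p+\tfrac32;\tfrac34;x\right),\qquad p=-\frac38+\frac\nu4~,
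\end{equation}
where $p$ satisfies $p^2+\frac34p+\frac34\xi=0$. With $a^3=[(1-x)/x]^{3/4}$, \eqref{Qh} reads
\begin{equation}
Q=-3\xi\,\theta_IH_I\bar\phi^2\int_0^1x^{7/4}(1-x)^{-1/4}h\,dx
=-3\xi\,\theta_IH_I\bar\phi^2\,(I_0-2I_1+I_2)~.
\end{equation}
Here we used $x^2=1-2(1-x)+(1-x)^2$ and defined
\begin{equation}
I_j=\int_0^1x^{-1/4}(1-x)^{j-1/4}h\,dx
=\frac{\Gamma(\frac34)\,\Gamma(p+\frac34+j)\,\Gamma(j-p)}{\Gamma(\frac32+j)\,\Gamma(j)}~.
\end{equation}
The last step is formula 7.512.4 of \cite{gr}, whose convergence conditions hold because $-\frac34<{\rm Re}\,p<0$. It gives $I_0=0$ and $I_2=\frac25(p+\frac74)(1-p)I_1=\frac1{10}(7+3\xi)I_1$. Hence
\begin{equation}
\label{C}
Q=C(\xi)\,\theta_IH_I\bar\phi^2~,\qquad
C(\xi)=\frac{2\xi(13-3\xi)}{5\sqrt\pi}\,\Gamma\!\left(\frac34\right)
\Gamma\!\left(\frac{11}{8}+\frac\nu4\right)\Gamma\!\left(\frac{11}{8}-\frac\nu4\right).
\end{equation}
In particular
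\begin{equation}
\label{C16}
C(1/6)=\frac{5\pi}{24\sqrt2}\approx0.46~.
\end{equation}
The coefficient is positive for $0<\xi<13/3$, and $C(1)\approx1.2$. The size of the effect does not depend on tuning $\xi$ to the conformal value.

There is an elementary check of \eqref{C16}, which also gives the final angle of the condensate. For $\xi=1/6$, \eqref{yeq} is $(ay)''=-a''\theta$. Integrating it we get
\begin{equation}
\label{mean}
\frac{d(ay)}{da}=-\bar\theta~,\qquad \bar\theta\equiv\frac1v\int_0^v\theta\,dv~,\qquad
Q=\bar\phi^2v_\infty\int_0^\infty\left[\bar\theta(a)-\bar\theta(\infty)\right]da~.
\end{equation}
On \eqref{bg} we have $v^2=H_I^2(1-x)$, so $\bar\theta=\theta_I(8+4x+3x^2)/15$. The integrals $\int_0^\infty x\,da=\pi/(2\sqrt2)$ and $\int_0^\infty x^2da=3\pi/(8\sqrt2)$ then reproduce \eqref{C16}. The final angle is
\begin{equation}
\label{yinf}
y_\infty=-\frac{8}{15}\,\theta_I~.
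\end{equation}

Equation \eqref{mean} also covers a more conventional end of inflation. Suppose that de Sitter expansion stops at $a=1$ and is followed by a matter-like stage until $a=a_R$. In that stage $v=H_I\sqrt a$ and $\bar\theta=\theta_I(21a^{-1/2}-a^{-3})/20$. Allowing for the change in the entropy \eqref{S}, the coefficient $C(1/6)$ in the ratio $Q/S$ is replaced by
\begin{equation}
a_R^{-1/4}\left(\frac{21}{20}\,a_R^{1/2}-\frac98+\frac{3}{40}\,a_R^{-2}\right).
\end{equation}
This vanishes for an instantaneous jump to radiation, $a_R=1$, and grows as $a_R^{1/4}$. Delayed reheating thus increases the yield, provided that $\phi$ stays frozen throughout.

\section{Observed asymmetry and the duration of inflation}

We return to the background \eqref{bg} with $\xi=1/6$. Suppose that interactions which conserve $B-L$ pass the charge to the plasma above the electroweak temperature, with negligible entropy release. Sphalerons then give $\eta=\frac{28}{79}\,qQ/S$ \cite{ht}. Inserting \eqref{thetaI}, \eqref{S} and \eqref{C16} yields \eqref{main}. For $g_*=106.75$ it reads
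\begin{equation}
\label{num}
\eta=0.266\,q^2\left(\frac{H_I}{M_P}\right)^{3/2}\frac{\bar\phi^2}{M_*^2}~,\qquad
\langle\eta\rangle=3.4\times10^{-3}\,q^2K_0\,\frac{M_P^2}{M_*^2}\left(\frac{H_I}{M_P}\right)^{7/2}.
\end{equation}
Across different observable regions, $\eta/\langle\eta\rangle$ follows a $\chi^2$ distribution with one degree of freedom. For $M_*=M_P$, $q=2$ and $r=0.004$, the observed value \eqref{eta} requires $\bar\phi=0.071M_P$. This is the root mean square value for $K_0\approx10^{10}$.

We can compare this with the most that a thermal plasma can do on the same background. If the comoving $B-L$ charge starts from zero and relaxes toward $a^3n_{eq}$ at any non-negative rate, it never exceeds the maximum of $a^3|n_{eq}|$ \cite{mandel}. For the Standard Model, $|n_{eq}|\le\frac{13}{6}T^2|\dot{\cal R}|/M_*^2$. The plasma cannot hold more than the total energy, so $T^4\le T_I^4x$. With \eqref{bg} this gives
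\begin{equation}
a^3|n_{eq}|\le208\,\frac{T_I^2H_I^3}{M_*^2}\,x^{9/4}(1-x)^{7/4}~.
\end{equation}
The maximum is at $x=9/16$, and so
\begin{equation}
\label{thermal}
\eta_{thermal}\le0.19\,\frac{M_P^2}{M_*^2}\left(\frac{H_I}{M_P}\right)^{5/2}.
\end{equation}
For $M_*=M_P$ this is about $3\times10^{-13}$ at the largest allowed $H_I$, however the decoupling is arranged. The yield \eqref{num} exceeds \eqref{thermal} by the factor $1.4\,q^2\bar\phi^2/(H_IM_P)$, which is about $4\times10^3$ in the example above.

We have treated the metric as fixed, whereas \eqref{rj} is known to add a potentially unstable mode to the gravitational equations \cite{arbuzova}. In terms of $\Psi=e^{-i\theta}\Phi$, the curvature enters \eqref{lag} only through $-\xi{\cal R}\,[{\rm Im}(e^{i\theta}\Psi)]^2$. Treating this as a correction of the $f({\cal R})$ type, we find
\begin{equation}
|f_{\cal RR}|=\frac{\xi|q|}{M_*^2}\left|4\phi\sigma+2\theta(\phi^2-\sigma^2)\right|\lesssim10^{-11}
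\end{equation}
on our homogeneous solution. The extra mode has $|m^2|\sim M_P^2/(3|f_{\cal RR}|)$, far above the cutoff, so it lies outside the effective theory. The relative change of the Planck mass is of order $\theta_I^2\bar\phi^2/M_P^2$ and is negligible.

\section{Comparison with the BICEP/Keck and Planck limits}

Since $\eta\propto\bar\phi^2$, the Hawking-like radiation emitted on CMB scales produces a baryon isocurvature perturbation $2\,\delta\phi/\bar\phi$. Its spectrum is scale invariant, with power $H_I^2/(\pi^2\bar\phi^2)$. The equivalent dark matter isocurvature amplitude is smaller by $\Omega_b/\Omega_c=0.186$. We eliminate $\bar\phi$ using \eqref{eta} and \eqref{num}, and $H_I$ using \eqref{Hr}. The isocurvature fraction $\beta$ then obeys
\begin{equation}
\label{beta}
\frac{\beta}{1-\beta}=\left(\frac{\Omega_b}{\Omega_c}\right)^2\frac{rM_P^2}{2\bar\phi^2}
\approx55\,q^2\,\frac{M_P^2}{M_*^2}\,r^{7/4}~.
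\end{equation}
Both $K_0$ and the random value of $\bar\phi$ have dropped out. The Planck limit for an uncorrelated, scale invariant mode is $\beta<0.038$ \cite{planck10}. For $M_*=M_P$ it requires $r<0.016$ if $q=1$ and $r<0.0073$ if $q=2$. Independently of $q$ and $M_*$ it requires $\bar\phi>6.5\times10^3H_I$, which is typical only for $N\gtrsim10^9$. Table \ref{tab} lists some allowed points.

\begin{table}[ht]
\begin{ruledtabular}
\begin{tabular}{ccccc}
$r$ & $H_I$ (GeV) & $\bar\phi/M_P$ & $K_0$ & $\beta$\\
\hline
0.001 & $7.8\times10^{12}$ & 0.119 & $1.1\times10^{11}$ & 0.0012\\
0.004 & $1.6\times10^{13}$ & 0.071 & $9.5\times10^{9}$ & 0.014\\
0.007 & $2.1\times10^{13}$ & 0.057 & $3.6\times10^{9}$ & 0.036\\
\end{tabular}
\end{ruledtabular}
\caption{Values for which \eqref{num} gives the observed $\eta$, with $M_*=M_P$ and $q=2$. The constant $K_0$ is chosen so that the listed $\bar\phi$ is the root mean square value. The late correction of Section \ref{transfer} is not included.}
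\label{tab}
\end{table}

Because $\theta_I$ is so small, we must also check that fluctuations of $\sigma$ do not swamp the mean charge. They add a local charge $\bar\phi(aX_2'-vX_2)$. Outside the horizon this tends to $-\bar\phi H_IX_2$, and the conformal field $X_2$ has amplitude $k/2\pi$ per logarithmic interval. Therefore
\begin{equation}
\frac{\delta Q}{Q}\simeq\frac{k}{2\pi C\,\theta_I\bar\phi}\approx3\times10^4\,\frac{k}{H_I}
\end{equation}
for the middle row of Table \ref{tab}. The scale $k=H_I$ corresponds to about half a meter today. The noise on a present length $L$ is thus about $20~{\rm km}/L$, which is negligible for nucleosynthesis and for the CMB.

\section{Transfer of the charge to the plasma}
\label{transfer}

The transfer assumed above depends on further interactions of $\Phi$. We give one example. In contrast to the derivation of \eqref{QN} and \eqref{C}, this section uses leading-order thermal estimates.

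Take $q=2$ and add a Dirac fermion that is an $SU(2)$ triplet, has a mass near 1 TeV and carries lepton number. It decays to a lepton and a Higgs doublet through a coupling that conserves $B-L$. Couple one of its Weyl components to the scalar by $\frac12\lambda\Phi\Sigma^a\Sigma^a$, and give $\Phi$ a $U(1)$ symmetric mass $m\approx3$ TeV. We take the neutrinos to be Dirac particles, so that ${\cal R}\sigma^2$ remains the only violation of $B-L$.

The growth \eqref{var} continues up to $\bar\phi$ as long as $V(\bar\phi)\lesssim3H_I^4/8\pi^2$ \cite{sy}. For constant $\theta$ the Lagrangian \eqref{lag} has a shift symmetry in $\phi$. We assume that the terms which break it are no larger than those generated by $m$ and $\lambda$. With $m_\Sigma=\lambda\bar\phi/\sqrt2$, the fermion loop gives
\begin{equation}
|V|\sim\frac{3}{32\pi^2}\left(m_\Sigma^4+2m_\Sigma^2H_I^2\right)\ln\frac{M_P^2}{H_I^2}~.
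\end{equation}
This meets the condition for $m_\Sigma\lesssim H_I/4$. A potential of this size affects the probability of a given $\bar\phi$, but has a negligible effect on \eqref{C}.

After inflation $\Phi$ acquires a thermal mass $\kappa T$, with $\kappa=\lambda/\sqrt8$. The condensate then moves as
\begin{equation}
\phi=\bar\phi\,\frac{\sin z}{z}~,\qquad \sigma\simeq y_\infty\phi~,\qquad
z=\frac{a}{a_{osc}}~,\qquad a_{osc}=\frac{H_I}{\kappa T_I}\gg1~.
\end{equation}
Some further charge is created at this stage, because ${\cal R}$ is not exactly zero. The trace anomaly of the plasma and the minimally coupled condensate give
\begin{equation}
{\cal R}=3(1-3\omega)H^2-\frac{[a^2(\phi^2)']'}{2M_P^2a^4}~,
\end{equation}
where $\omega$ is the equation of state parameter of the plasma. We insert this and \eqref{yinf} into \eqref{Qdot} and integrate the second term by parts. With $F=\sin^2z/z^2$, the integrals needed are $\int_0^\infty F\,dz=\pi/2$ and $\int_0^\infty z^2F_z^2\,dz=\pi/3$. The result is
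\begin{equation}
\label{late}
\frac{\Delta Q}{Q}=\frac{4\pi a_{osc}}{45\,C}\left[\frac32(1-3\omega)+\frac{\bar\phi^2}{6M_P^2}\right]
\approx a_{osc}\left[0.9\,(1-3\omega)+0.1\,\frac{\bar\phi^2}{M_P^2}\right].
\end{equation}
For $\omega\le1/3$ both terms add to the asymmetry.

Now take $r=0.004$, $\bar\phi=0.063M_P$ and $\lambda=3.6\times10^{-5}$, so that $m_\Sigma\approx H_I/4$. Then $a_{osc}\approx370$. When the oscillations start $m_\Sigma/T\approx0.4$, which justifies the use of the thermal mass. With $1-3\omega\approx3\times10^{-4}$, the order expected from the running gauge couplings at these temperatures, \eqref{late} gives $\Delta Q/Q\approx0.25$. Including this correction we obtain $\eta\approx9\times10^{-11}$ and $\beta\approx0.02$. The correction grows as $r$ decreases and is of order one for the first row of Table \ref{tab}.

The condensate evaporates at a rate of order $\lambda^2\alpha_2T$ \cite{mn}, where $\alpha_2$ is the $SU(2)$ fine structure constant. This exceeds $H$ below $T\sim10^7$ GeV. The energy fraction of the condensate is about $\bar\phi^2/6M_P^2\approx7\times10^{-4}$ while the thermal mass dominates, and it rises to the percent level by the time of evaporation. The entropy release is therefore small. The scalar and the triplet then decay before the sphalerons freeze out, leaving their $B-L$ charge in Standard Model particles.

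\section{Summary and Conclusions}

We have computed the charge that the operator \eqref{rj} induces in the Hawking-like radiation of an inflating FRW universe, in the model \eqref{lag}. The mode sum \eqref{kubo} is ultraviolet finite and, for conformal $\sigma$, grows linearly with the number of $e$-folds. Its leading coefficient has a fixed sign whenever ${\cal R}$ falls monotonically from its de Sitter value to zero. On the background of \cite{ms} the charge of the frozen radiation is given in closed form by \eqref{C} for every $\xi>0$.

This closes the three gaps noted in the Introduction. The rate follows from an action that violates $B-L$, the entropy is that of the full radiation bath, and $H_I$ respects the tensor limit. The observed asymmetry is still reached with $M_*=M_P$, which the thermal mechanism cannot do on this background. The constant $K_0$ controls the mean asymmetry because it measures how long the horizon has been radiating.

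The cost is a new scalar with a very flat direction and a de Sitter stage of more than about $10^9$ $e$-folds. We have not explained the origin of that stage or of the adiabatic perturbations. The value of $\eta$ in any one region is predicted only statistically, and the transfer of the charge has been estimated in a single example.

The mechanism can be tested through \eqref{beta}, which holds up to the correction \eqref{late}. For a Planck-scale cutoff and $|q|\ge1$, a detection of $r$ above about $0.016$ would exclude the model on the background \eqref{bg} with $\xi=1/6$. For $q=2$, a detection near $r=0.004$ would imply an isocurvature fraction within a factor of about three of the present limit.

\end{document}
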